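# Optimal weights for Poisson's equation in arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Harnack weights for which the zero Dirichlet problem for the Poisson equation on an open set $\Omega\subsetneq\mathbb R^d$ is well posed, with the maximum principle, in Krylov-type weighted Sobolev spaces. The Hardy inequality is necessary, and the weights are exactly the quotients of suitable powers of two superharmonic functions. This completes a theorem of Seo, who used powers of one such function. For powers of the boundary distance the maximum principle is automatic, and we find the exact interval of exponents on every open set. For general weights we show by an example that it is not automatic. As applications, we obtain the optimal interval for simply connected planar domains and enlarge the known interval under the exterior cone condition.

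## 1. Introduction

Let $\Omega\subsetneq\mathbb R^d$, $d\ge2$, be a nonempty open set, and put $\rho(x):=d(x,\partial\Omega)$. We study the equation
$$\Delta u-\lambda u=f\quad\text{in }\Omega\qquad(\lambda\ge0)\tag{1.1}$$
with the zero Dirichlet condition. On a rough domain, unweighted $L_p$-estimates hold only for a restricted range of $p$, so one introduces weights. Seo [Se] found a large family of suitable weights under the Hardy inequality
$$\int_\Omega \zeta^2\rho^{-2}\,dx\le C_0\int_\Omega|\nabla\zeta|^2\,dx,\qquad \zeta\in C_c^\infty(\Omega).\tag{1.2}$$
We replace that sufficient condition by a necessary and sufficient one.

### 1.1. Earlier work and the main results

We use the terminology of [Se]. A positive measurable function is a *Harnack function* if its essential supremum and infimum on $B_x:=B(x,\rho(x)/2)$ are comparable, uniformly in $x$. A smooth $\Psi>0$ is a *regular Harnack function* if $|D^k\Psi|\le C_k\rho^{-k}\Psi$ for all $k$. Every Harnack function is comparable to a regular one, and $\tilde\rho$ denotes such a regularization of $\rho$.

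The spaces $\Psi H^\gamma_{p,\theta}$, for $1<p<\infty$ and $\gamma,\theta\in\mathbb R$, are defined in [Se, Definition 3.7]. For integers $\gamma\ge0$,
$$\|u\|^p_{\Psi H^\gamma_{p,\theta}}\simeq\sum_{k\le\gamma}\int_\Omega|\rho^kD^ku|^p\,\Psi^{-p}\rho^{\theta-d}\,dx .$$

**Statement 1.1 $(\Omega,p,\Psi)$.** For all $\gamma\in\mathbb R$, $\lambda\geq0$ and $f\in\Psi H^\gamma_{p,d+2p-2}$, equation (1.1) has exactly one solution in $\Psi H^{\gamma+2}_{p,d-2}$, and
$$\|u\|_{\Psi H^{\gamma+2}_{p,d-2}}+\lambda\|u\|_{\Psi H^{\gamma}_{p,d+2p-2}}\le N\|f\|_{\Psi H^{\gamma}_{p,d+2p-2}}$$
with $N$ independent of $f$ and $\lambda$.

When $\Psi=\tilde\rho^{\,(d-2-\theta)/p}$, the solution space is $H^{\gamma+2}_{p,\theta}$ and we write $\mathbf S(\Omega,p,\theta)$. This is Statement 4.3 of [Se].

**Earlier work.** For the half-space, Krylov [Kr] found the sharp interval $d-1-p<\theta<d-1$. Jerison and Kenig [JK] treated Lipschitz domains. Kim [Ki] used (1.2) to treat parabolic equations for $\theta$ near $d-2$.

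The main theorem of [Se] (Theorem 3.14) gives Statement 1.1 under (1.2) when $\Psi\simeq\psi^\mu$, where $\psi$ is a superharmonic Harnack function and $-1/p<\mu<1-1/p$. If local harmonic measure decays with exponent $\alpha$, it yields $\mathbf S(\Omega,p,\theta)$ for
$$d-2-(p-1)\alpha<\theta<d-2+\alpha.\tag{1.3}$$

More recently, Barton, Mayboroda and Pacati [BMP] obtained sufficient ranges of power weights for rough coefficients, assuming an Ahlfors regular boundary and a weak local John condition. Hara [Ha] characterized Hölder solvability under a capacity density condition. We treat only the Laplacian, but assume nothing about $\Omega$.

**The main results.**

**Theorem 1.2.** *Let $1<p<\infty$ and let $\Psi$ be a regular Harnack function. The following are equivalent.*

1. *Statement 1.1 $(\Omega,p,\Psi)$ holds with the maximum principle: if $\lambda=\gamma=0$ and $0\ge f\in C_c^\infty(\Omega)$, then $u\ge0$.*
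2. *There is $N$ such that for all $u\in C_c^\infty(\Omega)$ and $\mu\ge0$,*
$$\int_\Omega|u|^p\Psi^{-p}\rho^{-2}dx\le N^p\int_\Omega|\rho^2\Delta u-\mu u|^p\Psi^{-p}\rho^{-2}dx .$$
3. *The Hardy inequality (1.2) holds, and there are superharmonic Harnack functions $\psi_1,\psi_2$ with*
$$\Psi\simeq\psi_1^{\,a}\,\psi_2^{-b},\qquad 0\le a<1-\tfrac1p,\quad 0\le b<\tfrac1p.\tag{1.4}$$

For power weights there is a direct answer. Let $W_r(x)$ be the probability that Brownian motion started at $x$ reaches $\partial B(x,r)$ without leaving $\Omega$. Equivalently, it is the harmonic measure at $x$ of $\Omega\cap\partial B(x,r)$ in $\Omega\cap B(x,r)$. Let $\theta_\Omega(p)$ be the infimum of those $\theta$ for which, with some $M$,
$$\int_{\Omega\cap B(z,r)}W_r^{\,p}\,\rho^{\theta-d}\,dx\le Mr^\theta\qquad\text{for all }z\in\partial\Omega,\ r>0.\tag{1.5}$$

**Theorem 1.3.** *For every $\Omega$ and $1<p<\infty$, $\mathbf S(\Omega,p,\theta)$ holds if and only if*
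$$\theta_\Omega(p)<\theta<p(d-2)-(p-1)\,\theta_\Omega(p'),\qquad p':=\tfrac p{p-1}.$$
*This interval is nonempty if and only if (1.2) holds.*

Theorem 1.3 does not assume the maximum principle. In Theorem 1.2(1), however, it cannot be omitted.

**Theorem 1.4.** *There are a bounded domain $\Omega\subset\mathbb R^2$ and a regular Harnack function $\Psi$ for which Statement 1.1 $(\Omega,2,\Psi)$ holds but the maximum principle fails.*

**Sources of the methods.** Strong barriers are due to Ancona [An]. Pinchover [Pi] bounded Green operators on weighted spaces built from two positive supersolutions. Our converse adapts the factorization of Muckenhoupt weights in [CJR], and is related to Gagliardo's converse of the Schur test [Ga]. Condition (1.5) is in the spirit of Shen's reverse Hölder criterion [Sh], and Lemma 4.3 is modelled on the Békollé–Bonami condition [BB]. The passage from zeroth-order estimates to all orders is taken from [Se].

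### 1.2. Summary of applications

**Exterior cone condition.** Let $0<\delta<\pi/2$. The exterior $(\delta,R)$-cone condition says that each boundary point is the vertex of a closed cone of half-aperture $\delta$ whose part within distance $R$ of the vertex lies in $\Omega^c$. Let $\alpha=\lambda_\delta\in(0,1)$ be the positive homogeneity of a positive harmonic function outside an infinite such cone that vanishes on its boundary. For $d=2$, $\alpha=\pi/(2\pi-2\delta)$.

**Theorem 1.5.** *Let $\Omega$ be a domain with the exterior $(\delta,R)$-cone condition, where $R=\infty$ if $\Omega$ is unbounded. Then $\mathbf S(\Omega,p,\theta)$ holds if*
$$\max\{d-1-p,\ d-3-(p-2)\alpha\}<\theta<\min\{d-1,\ d-3+p+(2-p)\alpha\}\qquad(d\ge3),$$
$$\max\{1-p,\,-p\alpha\}<\theta<\min\{1,\,p\alpha\}\qquad(d=2).$$
*The planar interval is exact for the sector of opening $2\pi-2\delta$.*

Both endpoints strictly improve (1.3), which is the interval of [Se, Theorem 5.6]. For $p=2$ we obtain the whole half-space interval, however narrow the cones are. Ranges of this shape are known for Lipschitz domains [JK], and in the setting of [BMP] when the $L_2$-Dirichlet problem is solvable. We do not claim optimality for all $p$ when $d\geq3$.

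**Simply connected planar domains.** Let $\mathcal S$ be the class of univalent $f$ on the unit disc $\mathbb D$ with $f(0)=0$ and $f'(0)=1$. Let $B(t)$ be the infimum of those $b$ for which
$$\sup_{f\in\mathcal S,\ 0<r<1}(1-r)^b\int_0^{2\pi}|f'(re^{i\vartheta})|^t\,d\vartheta<\infty .$$
This is the universal integral means spectrum in its uniform form. It is finite, convex and nonnegative, and $B(0)=0$. Hence there is a unique $t_p>0$ with
$$B(-t_p)+t_p=p-1 .$$

**Theorem 1.6.** *$\mathbf S(\Omega,p,\theta)$ holds for every simply connected domain $\Omega\subsetneq\mathbb R^2$ if and only if*
$$-t_p<\theta<(p-1)\,t_{p'} .$$
*In this case the constant is independent of $\Omega$.*

Here (1.3) gives only $-(p-1)/2<\theta<1/2$. The recent preprint [OA, Theorem 1.1] on Brennan's conjecture gives $B(-2)=1$ in the uniform form above. Convexity, the distortion theorem and the Koebe function then give $B(-t)\le t/2$ for $0\le t\le2$ and $B(-t)=t-1$ for $t\ge2$. Thus
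$$t_p=p/2\quad(p\ge4),\qquad t_p\ge\tfrac23(p-1)\quad(1<p<4).$$
In particular, the unweighted gradient case $\theta=2-p$ holds universally exactly for $4/3<p<4$. That special case is closely related to Hedenmalm's work [He]. The exact value of $t_p$ for $p<4$ depends on the unknown values of $B$ on $(-2,0)$. None of our proofs uses [OA].

**Thin exterior.** If the Aikawa dimension $\beta_0$ of $\Omega^c$ is less than $d-2$, then $\Omega^c$ is polar. Hence $W_r\equiv1$, and $\theta_\Omega(p)=\beta_0$ by the definition of $\beta_0$. Theorem 1.3 shows that the interval of [Se, Theorem 4.19] is exact for every such domain.

### 1.3. Notation

We put $dm:=\rho^{-2}dx$, and $Y_p(\Psi)$ is the space with norm $\|F/\Psi\|_{L_p(m)}$. Its dual with respect to $m$ is $Y_{p'}(1/\Psi)$. We write $L_{p,\theta}:=H^0_{p,\theta}$ and define $\theta^*$ by
$$\theta/p+\theta^*/p'=d-2 .$$
If $Y_p(\Psi)=L_{p,\theta}$, then $Y_{p'}(1/\Psi)=L_{p',\theta^*}$. We fix smooth bounded open sets $\Omega_1\Subset\Omega_2\Subset\cdots$ with union $\Omega$. The constant $N$ may change from line to line.

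## 2. Key estimates for the Green operator

For continuous $c\ge0$, let $G_c(x,y)\in[0,\infty]$ be the increasing limit of the Dirichlet Green functions of $c-\Delta$ on $\Omega_n$. It is symmetric, and $G_c\le G:=G_0$. Put
$$G_cf(x):=\int_\Omega G_c(x,y)f(y)\,dy,\qquad TF:=G(\rho^{-2}F).$$
We use the following standard consequences of the maximum principle on $\Omega_n$. Here $f,F\geq0$, and differential inequalities are meant distributionally.

- **(G1)** If $G_cf$ is locally integrable, then $(c-\Delta)G_cf=f$.
- **(G2)** If $0\le u\in L_{1,\mathrm{loc}}$ and $(c-\Delta)u\ge f$, then $G_cf\le u$.
- **(G3)** If $v,f$ are bounded with compact support in $\Omega$ and $-\Delta v\le f$, then $v\le Gf$.
- **(G4)** $|B_x|^{-1}\int_{B_x}F\,dy\le N(d)\inf_{B_x}TF$, by comparison with the Green function of $B(x,\rho(x))$.

**Definition 2.1.** For a Harnack function $\Psi$, the pair $(p,\Psi)$ is *admissible* if $T$ is bounded on $Y_p(\Psi)$. The pair $(p,\theta)$ is admissible if $T$ is bounded on $L_{p,\theta}$. A *strong barrier* is a positive $h\in C^1(\Omega)$ such that, for some $K$,
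$$\rho|\nabla h|\le Kh,\qquad -\rho^2\Delta h\ge h/K .$$

By symmetry, $(p,\Psi)$ is admissible if and only if $(p',1/\Psi)$ is.

**Theorem 2.2.** *The following are equivalent:*

- *(i) $(p,\Psi)$ is admissible;*
- *(ii) $\Psi\simeq h_1^{1/p'}h_2^{-1/p}$ for two strong barriers $h_1,h_2$;*
- *(iii) (1.2) and (1.4) hold.*

*The constants in each condition are controlled by those in any other, together with $d$, $p$ and the Harnack constant of $\Psi$.*

We need the Schur test.

**Lemma 2.3.** *Let $R$ have a nonnegative symmetric kernel with respect to $m$. If $h_i>0$ and $Rh_i\le Kh_i$ for $i=1,2$, then $R$ has norm at most $K$ on $Y_p(h_1^{1/p'}h_2^{-1/p})$.*

*Proof.* For $F\ge0$, Hölder's inequality gives $(RF)^p\le(Kh_1)^{p-1}R(F^ph_1^{1-p})$. Multiply by $h_1^{1-p}h_2$, integrate, and use symmetry. ∎

*Proof of Theorem 2.2.* **(i)⇒(ii).** We may assume that $\Psi$ is regular. For $v\ge0$ put
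$$Sv:=\big[\Psi^{-1}T(\Psi v^{p'})\big]^{1/p'}+\big[\Psi\,T(\Psi^{-1}v^{p})\big]^{1/p}.$$
This operator is positively homogeneous, countably subadditive by Minkowski's inequality, and bounded on $L_{pp'}(m)$. Let $K$ be twice its norm. Choose $v_0>0$ in $L_{pp'}(m)$ and set $v:=\sum_{k\ge0}K^{-k}S^kv_0$. Then $Sv\le Kv$. So the locally integrable functions $f_1:=\Psi v^{p'}$ and $f_2:=\Psi^{-1}v^p$ satisfy $Tf_i\le Nf_i$. By (G4),
$$|B_x|^{-1}\int_{B_x}f_i\,dy\le N\operatorname*{ess\,inf}_{B_x}f_i.\tag{2.1}$$

Put $\underline v(x):=\operatorname{ess\,inf}_{B_x}v$, $k_1:=\Psi\underline v^{\,p'}$ and $k_2:=\Psi^{-1}\underline v^{\,p}$. Then $0<k_i\le f_i$ a.e. and $k_1^{1/p'}k_2^{-1/p}=\Psi$. By (2.1), $k_i(x)$ is comparable to the average of $f_i$ over any subset of $B_x$ of measure $\simeq|B_x|$. Taking the subset $B_x\cap B_y$, for $y\in B_x$, shows that $k_i$ is a Harnack function.

Let $h_i:=Tk_i\le Nf_i$. Then $-\rho^2\Delta h_i=k_i$ is locally bounded, so $h_i\in C^1$. Also $\inf_{B_x}h_i\le Nk_i(x)$. The interior Harnack and gradient estimates for the Poisson equation give
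$$h_i(x)+\rho(x)|\nabla h_i(x)|\le N\Big(\inf_{B_x}h_i+k_i(x)\Big)\le Nk_i(x).$$
By (G4), $k_i\le Nh_i$. Thus $h_i\simeq k_i$ is a strong barrier.

**(ii)⇒(iii).** Testing the barrier inequality with $\zeta^2/h_1$ gives
$$K^{-1}\int\zeta^2dm\le\int\nabla h_1\cdot\nabla(\zeta^2/h_1)\,dx\le\int|\nabla\zeta|^2dx.$$
Moreover,
$$\rho^2\Delta h_i^{1+\epsilon}\le(1+\epsilon)(\epsilon K^2-K^{-1})\,h_i^{1+\epsilon}.$$
So $\psi_i:=h_i^{1+\epsilon}$ is superharmonic for $\epsilon=K^{-3}$, and it is Harnack by the gradient bound. This gives (1.4) with $a=1/((1+\epsilon)p')$ and $b=1/((1+\epsilon)p)$.

**(iii)⇒(i).** For $0\le F\in C_c^\infty(\Omega)$, let $u_n$ solve $-\rho^2\Delta u_n=F$ in $\Omega_n$ with zero boundary values. Then
$$\int u_n^2\,dm\le C_0\int|\nabla u_n|^2dx=C_0\int u_nF\,dm .$$
Hence $(2,1)$ is admissible. The first part of the proof supplies a strong barrier $g$ with constant $K=K(d,C_0)$.

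If $s\ge0$, $t>0$ and $s+t\le1$, then $(\xi,\eta)\mapsto\xi^s\eta^t$ is concave. Therefore every superharmonic Harnack function $\psi$ satisfies
$$-\rho^2\Delta(\psi^sg^t)\ge (t/K)\,\psi^sg^t .$$
For smooth $\psi$ this is the chain rule, and the general case follows by mollifying $\psi$ locally. By (G2), $T(\psi^sg^t)\le(K/t)\psi^sg^t$.

Choose $\epsilon>0$ with $a+\epsilon\le1/p'$ and $b+\epsilon\le1/p$. Apply Lemma 2.3 to $h_1=(\psi_1^ag^\epsilon)^{p'}$ and $h_2=(\psi_2^bg^\epsilon)^{p}$. The powers of $g$ cancel, and (i) follows. ∎

**Corollary 2.4.** *Let $(p,\Psi)$ be admissible. Then so is $(q,\Psi)$ for $q$ near $p$, and so is $(p,\Psi\rho^\epsilon)$ for $|\epsilon|\le\epsilon_0$. In the latter assertion, $\epsilon_0>0$ and the new norm of $T$ are controlled by $d$, $p$, the Harnack constant and the original norm.*

*Proof.* The inequalities in (1.4) are open in $p$. For the second assertion, note that
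$$-\rho^2\Delta(h_1\tilde\rho^{\,t})\ge(K^{-1}-N|t|)\,h_1\tilde\rho^{\,t}\qquad(|t|\le1).$$
So $h_1\tilde\rho^{\,t}$ is a strong barrier for small $|t|$. ∎

## 3. Solvability in weighted Sobolev spaces

The following facts hold without any assumption on $\Omega$.

**Lemma 3.1** ([Se, Lemmas 3.10(5), 3.18, 3.19]).

1. *$C_c^\infty(\Omega)$ is dense in the intersection of any two of the spaces $\Psi H^\gamma_{p,\theta}$.*
2. *If distributions $u,f$ satisfy (1.1), then, with $N$ independent of $\lambda$,*
$$\|u\|_{\Psi H^2_{p,\theta}}+\lambda\|u\|_{\Psi L_{p,\theta+2p}}\le N\big(\|u\|_{\Psi L_{p,\theta}}+\|f\|_{\Psi L_{p,\theta+2p}}\big).$$
3. *If Statement 1.1 holds for $\gamma=0$, it holds for all $\gamma$, with controlled constants.*

**Lemma 3.2.** *Suppose that the following holds for both $Y=Y_p(\Psi)$ and $Y=Y_{p'}(1/\Psi)$: whenever $\lambda\ge0$ and $\rho^2f\in Y$, equation (1.1) has a solution with $\|u\|_Y\le N\|\rho^2f\|_Y$. Then Statement 1.1 $(\Omega,p,\Psi)$ holds.*

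*Proof.* By Lemma 3.1, only uniqueness remains. Let $u\in Y_p(\Psi)$ solve $\Delta u=\lambda u$. Given $g\in C_c^\infty(\Omega)$, take $v\in Y_{p'}(1/\Psi)$ with $\Delta v-\lambda v=g$. Parts (1) and (2) of Lemma 3.1 give $v_k\in C_c^\infty(\Omega)$ with $\rho^2(\Delta-\lambda)v_k\to\rho^2g$ in $Y_{p'}(1/\Psi)$. Hence
$$\int ug\,dx=\lim_k\int u\,(\Delta-\lambda)v_k\,dx=0.\qquad∎$$

*Proof of Theorem 1.2.* By Theorem 2.2, it suffices to show that (1) and (2) are each equivalent to admissibility. Write $Y=Y_p(\Psi)$.

**Step 1: admissibility implies (1) and (2).** The function $u=-G_\lambda f$ satisfies $|u|\le T(\rho^2|f|)$ and solves (1.1). So Lemma 3.2 gives (1). For $u\in C_c^\infty(\Omega)$, Kato's inequality and (G3) give $|u|\le T|\rho^2\Delta u-\mu u|$, which proves (2).

**Step 2: (1) implies admissibility.** For $0\le g\in C_c^\infty(\Omega)$, the solution of $-\Delta u=g$ is nonnegative. Thus $Gg\le u$ by (G2), and $\|T(\rho^2g)\|_Y\le N\|\rho^2g\|_Y$. Density and Fatou's lemma finish this step.

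**Step 3: (2) implies admissibility.** Put $T_\mu F:=G_{\mu\rho^{-2}}(\rho^{-2}F)$. For large $\mu$ we have $(\mu-\rho^2\Delta)\Psi^{\pm1}\ge\Psi^{\pm1}$. By (G2) and Lemma 2.3, $T_\mu$ is then bounded on $Y$.

Whenever $T_\mu$ is bounded, Lemma 3.1 shows that it maps $Y$ into $\Psi H^2_{p,d-2}$. Inequality (2) extends to that space by density, so $\|T_\mu\|\le N$ with the constant of (2).

Now let $\nu\geq0$, $0\le\mu-\nu\le1/(2N)$ and $0\le F\in Y$. Then $u:=\sum_{k\ge0}(\mu-\nu)^kT_\mu^{k+1}F$ converges in $Y$, is nonnegative, and solves $(\nu-\rho^2\Delta)u=F$. By (G2), $T_\nu F\le u$, so $T_\nu$ is bounded. Finitely many such steps reach $T_0=T$. ∎

## 4. Application I – Powers of the boundary distance

We prove Theorem 1.3 after three lemmas. Since $\rho\le r$ in (1.5), that condition persists when $\theta$ increases. It also implies
$$\int_{\Omega\cap B(z,Kr)}W_r^p\rho^{\theta-d}dx\le N(d,\theta,K)(M+1)\,r^\theta.\tag{4.1}$$
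Indeed, the part where $\rho\ge r/2$ is bounded trivially. The rest is covered by boundedly many balls of radius $r$ centred on $\partial\Omega$.

**Lemma 4.1.** *$\mathbf S(\Omega,p,\theta)$ holds if and only if $(p,\theta)$ is admissible.*

*Proof.* The "if" part was proved in Section 3. Assume $\mathbf S(\Omega,p,\theta)$. For $\lambda>0$ and $0\le g\in C_c^\infty(\Omega)$ there is a solution of
$$\lambda u-\Delta u=g,\qquad\|u\|_{L_{p,\theta}}\le N\|\rho^2g\|_{L_{p,\theta}}.\tag{4.2}$$
The a priori estimate on $C_c^\infty(\Omega)$ and the Hahn–Banach theorem give the same assertion for $(p',\theta^*)$. We will use only (4.2), and one of $\theta,\theta^*$ is at most $d-2$. So we may assume $\theta\le d-2$.

Iterating Lemma 3.1(2) gives $u\in L_{p,\theta+2kp}$ for all $k\geq0$. Therefore $u\in L_{p,d-2}=L_p(m)$. The function $u$ is smooth, and by Kato's inequality its negative part $v$ satisfies $\Delta v^p\ge p\lambda v^p$.

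Fix $z\in\partial\Omega$ and put $\eta_k(x):=\chi(k\tilde\rho(x))\,\zeta((x-z)/k)$. Here $\chi,\zeta\ge0$ are smooth, $\chi=0$ near $0$, $\chi=1$ on $[1,\infty)$, and $\zeta$ is compactly supported and equals $1$ near $0$. Then $|\Delta\eta_k|\le N\rho^{-2}$, and $\eta_k=1$ on each compact subset of $\Omega$ for large $k$. By dominated convergence,
$$p\lambda\int v^p\eta_k\,dx\le\int v^p\Delta\eta_k\,dx\to0 .$$
So $u\ge0$, and $G_\lambda g\le u$ by (G2). Letting $\lambda\downarrow0$ in (4.2) proves admissibility. ∎

**Lemma 4.2.** *If $(q,\theta)$ is admissible and $p>q$, then (1.5) holds. The constant depends only on $d,p,q,\theta$ and the norm of $T$.*

*Proof.* Let $y\in B(z,r)$ and $B:=B(y,r/2)$. Let $v_n$ be the harmonic measure of $\Omega_n\cap\partial B$ in $\Omega_n\cap B$, extended by zero. It is subharmonic in $B$, and $W_r\le\lim_nv_n$ on $\Omega\cap B(y,r/4)$.

Take a standard cutoff $\eta\in C_c^\infty(B)$ equal to $1$ on $B(y,r/4)$. Put $s:=p/q>1$, and fix an integer $k\ge3$ with $kq\ge d-\theta$. For smooth positive subharmonic $v$ we have $\Delta v^s\ge s(s-1)v^{s-2}|\nabla v|^2$. Young's inequality then gives
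$$-\Delta(v^s\eta^k)\le Nr^{-2}v^s\eta^{k-2}.$$
By approximation this holds for $v_n$. So (G3) and admissibility give
$$I:=\int(v_n^s\eta^k)^q\rho^{\theta-d}dx\le N\int\big[(\rho/r)^2v_n^s\eta^{k-2}\big]^q\rho^{\theta-d}dx .$$
Here $I<\infty$, since $v_n$ vanishes outside $\Omega_n$.

The set $\{\rho\le\epsilon r\eta\}$ contributes at most $N\epsilon^{2q}I$, which is absorbed for a small fixed $\epsilon$. On the rest of $B$, the integrand is at most $N(\rho/r)^{kq}\rho^{\theta-d}\le Nr^{\theta-d}$. Hence $I\le Nr^\theta$. Let $n\to\infty$, and cover $B(z,r)$ by boundedly many balls $B(y,r/4)$. ∎

For the converse in the plane we need the decay estimate
$$W_r(x)\le M(\rho(x)/r)^\alpha\qquad(x\in\Omega,\ r>0)\tag{4.3}$$
with some $\alpha>0$.

**Lemma 4.3.** *Let $\Psi$ be a Harnack function, and if $d=2$ assume (4.3). Suppose that for some $\epsilon>0$ and all $z\in\partial\Omega$ and $r>0$, with $D:=\Omega\cap B(z,25r)$,*
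$$\big\|W_r(r/\rho)^\epsilon\Psi^{-1}\big\|_{L_p(D,m)}\,\big\|W_r(r/\rho)^\epsilon\Psi\big\|_{L_{p'}(D,m)}\le Mr^{d-2}.\tag{4.4}$$
*Then $(p,\Psi)$ is admissible, with a controlled norm.*

*Proof.* **Step 1: the size of $G$.** For $d\ge3$ we have $G(x,y)\le N|x-y|^{2-d}$. For $d=2$ we claim that
$$G(x,y)\le N\Big(1+\log^+\frac{\rho(y)}{|x-y|}\Big).$$
Let $g$ be the Green function of $\Omega_n$ with pole $y$, extended by zero, and let $A$ be its maximum on $\partial B(y,\rho(y))$. Then $g\le A$ outside this ball. For $x\in\Omega$ on its boundary, comparison in $\Omega_n\cap B(y,K\rho(y))$ gives
$$g(x)\le\tfrac1{2\pi}\log K+A\,W_{(K-1)\rho(y)}(x).$$
Since $\rho(x)\le2\rho(y)$, (4.3) makes the last term at most $A/2$ for a large fixed $K$. So $A\le N$, and the maximum principle inside the ball proves the claim.

**Step 2: the near part.** On $\{y\in B_x\}$ we have $\Psi(x)\simeq\Psi(y)$. By Step 1, the kernel restricted to this set has bounded $m$-integrals in each variable. This part of $T$ is therefore bounded.

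**Step 3: the far part.** Let $y\notin B_x$, and choose $r\in2^{\mathbb Z}$ with $4r\le|x-y|<8r$. Then $\rho(x)<16r$. Apply the maximum principle in $\Omega_n\cap B(x,r)$ and then in $\Omega_n\cap B(y,r)$, and use Step 1. This gives
$$G(x,y)\le Nr^{2-d}\,W_r(x)W_r(y).$$
Let $Z_r$ be a maximal $r$-separated subset of $\partial\Omega$. Then $x,y\in D_{z,r}:=\Omega\cap B(z,25r)$ for some $z\in Z_r$. For $F,H\ge0$, the far part of $\int H\,TF\,dm$ is thus at most
$$N\sum_r\sum_{z\in Z_r}r^{2-d}\int_{D_{z,r}}W_rF\,dm\int_{D_{z,r}}W_rH\,dm .$$
By Hölder's inequality and (4.4), this is at most
$$N\sum_{r,z}\big\|(\rho/r)^\epsilon F/\Psi\big\|_{L_p(D_{z,r},m)}\big\|(\rho/r)^\epsilon H\Psi\big\|_{L_{p'}(D_{z,r},m)} .$$
For fixed $r$ the sets $D_{z,r}$ have bounded overlap, and $\rho\le25r$ on them. So $\sum_{r,z}(\rho/r)^t1_{D_{z,r}}\le N(d,t)$ for every $t>0$. Hölder's inequality for the sum finishes the proof. ∎

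*Proof of Theorem 1.3.* Let $(p,\theta)$ be admissible. By Corollary 2.4, some $(q,\theta_1)$ with $q<p$ and $\theta_1<\theta$ is admissible. Lemma 4.2 gives $\theta>\theta_\Omega(p)$. By duality $\theta^*>\theta_\Omega(p')$, which is the stated upper bound.

Conversely, suppose that both inequalities hold. For small $\epsilon>0$, (1.5) holds for $(p,\theta-\epsilon p)$ and $(p',\theta^*-\epsilon p')$. By (4.1), the left side of (4.4) with $\Psi=\rho^{(d-2-\theta)/p}$ is at most $Nr^{\theta/p+\theta^*/p'}=Nr^{d-2}$.

It remains to verify (4.3) when $d=2$. One of these two pairs then has the form $(q,-t)$ with $t>0$. Let $\rho(x)<r/2$. Harnack's inequality for harmonic measure in $\Omega\cap B(x,2r)$ gives $W_{2r}(x)\le NW_r(x')$ for $x'\in B_x$. Integrating over $B_x$ and using (1.5), we get $W_{2r}(x)^q\rho(x)^{-t}\le Nr^{-t}$. This proves (4.3), so Lemmas 4.3 and 4.1 apply.

Finally, by Theorem 2.2, admissibility implies (1.2), and (1.2) makes $\theta=d-2$ admissible. ∎

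## 5. Application II – Two classes of domains with fat exterior

### 5.1. Exterior cone condition

By [Se, Theorem 5.5 and Lemma 4.10], a domain as in Theorem 1.5 satisfies (1.2), and also (4.3) with $\alpha=\lambda_\delta$. For $R=\infty$ the constants depend only on $d$ and $\delta$.

Above a Lipschitz graph, the boundary distance is comparable to a quotient of two harmonic functions. This estimate is familiar from free boundary theory [CS, Chapter 11], and it fits (1.4) exactly.

**Lemma 5.1.** *Let $\Omega=\{x_d>F(x')\}$, where $F$ is bounded and has Lipschitz constant at most $L=\cot\delta$. Then $(p,\rho^s)$ is admissible for*
$$0<s<\min\{1/p',1/p\}\quad(d\ge3),\qquad 0<s<\min\{1/p',\lambda_\delta\}\quad(d=2).$$
*The norm of $T$ is bounded in terms of $d,\delta,p,s$.*

*Proof.* Let $H$ be the bounded harmonic function with boundary values $F$. Then $u:=x_d-H$ is positive and vanishes on $\partial\Omega$. If $e_d\ge L|e'|$, the maximum principle for the bounded function $u(\cdot+e)-u$ gives $u(\cdot+e)\ge u$. In particular, $v:=D_du$ is a positive harmonic function. We claim that
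$$\rho\simeq u/v.\tag{5.1}$$

The bound $v\le Nu/\rho$ is the interior gradient estimate. For the reverse bound, write $x=z+t\mathbf e_d$ with $z\in\partial\Omega$, so that $t\simeq\rho(x)$. By monotonicity, $u\le u(x)$ on $\Omega\cap B(z,t/(1+L))$. So (4.3) gives $u(z+\tau t\mathbf e_d)\le u(x)/2$ for some $\tau=\tau(d,\delta)>0$. Harnack's inequality now gives
$$\tfrac12u(x)\le\int_{\tau t}^tv(z+\sigma\mathbf e_d)\,d\sigma\le Nt\,v(x).$$
This proves (5.1). Theorem 2.2 with $a=b=s$ settles the case $d\ge3$.

For $d=2$, the function $\Phi:=D_2u+iD_1u$ is holomorphic, and monotonicity gives $|\arg\Phi|\le\pi/2-\delta$. If $0<t<\pi/(\pi-2\delta)$, then $\operatorname{Re}\Phi^{\pm t}\simeq v^{\pm t}$ are positive harmonic functions.

Since $s<\lambda_\delta$, we can choose such a $t$ with $s/t<1-s$. Write $s/t=a'+b$ with $0\le a'<1/p'-s$ and $0\le b<1/p$. Then
$$\rho^s\simeq u^s(\operatorname{Re}\Phi^{-t})^{a'}(\operatorname{Re}\Phi^{t})^{-b}.$$
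A weighted geometric mean of positive harmonic functions is a superharmonic Harnack function. So this is a factorization (1.4) with $a=s+a'$. ∎

*Proof of Theorem 1.5.* Fix $\delta'<\delta$. By Lemmas 5.1 and 4.2, graph domains with $L=\cot\delta'$ satisfy (1.5) uniformly in each of the following cases:

- $d\ge3$, $p\le2$ and $\theta>d-1-p$;
- $d=2$ and $\theta>\max\{1-p,-p\lambda_{\delta'}\}$.

We transfer this to $\Omega$. Choose finitely many unit vectors $e_i$ such that every direction is within angle $\delta-\delta'$ of one of them. Let $\Gamma_i$ be the closed cone of half-aperture $\delta'$ about $e_i$.

Fix $z\in\partial\Omega$ and $r\le R/4$. Let $E_i$ consist of the points of $\partial\Omega\cap B(z,2r)$ whose exterior cone has its axis within angle $\delta-\delta'$ of $e_i$. For nonempty $E_i$ put
$$D_i:=\{x:(x-z)\cdot e_i<3r\}\setminus\overline{E_i+\Gamma_i}.$$
Up to a rigid motion, this is a graph domain as above. It contains $\Omega\cap B(z,2r)$, and its boundary meets $B(z,2r)$.

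If $x\in\Omega\cap B(z,r)$, a nearest boundary point lies in some $E_i$. For this $i$ we have $\rho(x)=d(x,\partial D_i)$ and $W_r^\Omega(x)\le W_r^{D_i}(x)$. Summing (4.1) for the domains $D_i$ proves (1.5) for $r\le R/4$. For bounded $\Omega$, larger radii follow from (4.1), because $W_r$ decreases in $r$ and vanishes for $r>\operatorname{diam}\Omega$.

For $d=2$, letting $\delta'\uparrow\delta$ gives $\theta_\Omega(p)\le\max\{1-p,-p\alpha\}$. For $d\ge3$ and $p\le2$ we have $\theta_\Omega(p)\le d-1-p$. For $d\geq3$ and $p>2$, the bound $W_r^p\le NW_r^2(\rho/r)^{(p-2)\alpha}$ gives $\theta_\Omega(p)\le d-3-(p-2)\alpha$. Theorem 1.3 now yields the stated intervals.

In the sector, $u=|x|^\alpha\cos(\alpha\arg x)$ satisfies $u\le2^\alpha W_1$ on $\Omega\cap B(0,1)$. Integrability of $u^p\rho^{\theta-2}$ there forces $\theta>\max\{1-p,-p\alpha\}$. So the planar interval is exact. ∎

### 5.2. Simply connected planar domains

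*Proof of Theorem 1.6.* Here $\theta^*=-\theta/(p-1)$. By Lemma 4.1 and duality, we may assume $\theta\le0$.

**Sufficiency.** Let $-t_p<\theta\le0$. We first check that
$$B(\theta)<p-1+\theta,\qquad B(\theta^*)<p'-1+\theta^*.\tag{5.2}$$
The first inequality follows from the definition of $t_p$. The Koebe function gives $B(-t)\ge t-1$, so $t_p\le p/2$ and $0\le\theta^*<p'/2$. Feng and MacGregor [FM] proved that $B(t)\le3t-1$ for $t>2/5$. By convexity, $B(t)\le\max\{t,3t-1\}$ for all $t\ge0$. This gives the second inequality.

Let $\varphi$ map the upper half-plane $\mathbb H$ conformally onto $\Omega$, and put $\sigma(\zeta):=\operatorname{Im}\zeta\,|\varphi'(\zeta)|$. By Koebe's theorems, $\sigma\simeq\rho\circ\varphi$ is a Harnack function, and $m_\Omega$ pulls back to a measure comparable to $m_{\mathbb H}$. All these constants are absolute. Since Green functions are conformally invariant, it suffices to verify (4.4) on $\mathbb H$ for $\Psi=\sigma^{-\theta/p}$. On $\mathbb H$ we have $W_r(\zeta)\le N\operatorname{Im}\zeta/r$.

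Given $z\in\mathbb R$ and $r>0$, substitute $\zeta=z+ir\frac{1+\xi}{1-\xi}$. Let $f\in\mathcal S$ be the normalization of $\xi\mapsto\varphi(\zeta)$, and put $\sigma_0:=\sigma(z+ir)$. Then
$$\sigma(\zeta)=\sigma_0(1-|\xi|^2)|f'(\xi)|,$$
and $\operatorname{Im}\zeta/r\simeq1-|\xi|$ when $|\zeta-z|<25r$. The $p$-th power of the first factor in (4.4) is therefore at most
$$N\sigma_0^{\theta}\int_{\mathbb D}(1-|\xi|)^{p(1-\epsilon)+\theta-2}|f'|^\theta\,dA\le N\sigma_0^\theta$$
for small $\epsilon$, by (5.2). Similarly, the second factor is at most $N\sigma_0^{\theta^*/p'}$. The powers of $\sigma_0$ cancel in the product, and Lemma 4.3 applies.

**Necessity.** Suppose that $(p,\theta)$ is admissible on every simply connected domain. We claim that the norms of $T$ are uniformly bounded.

If not, there are such domains $D_k$ and nonnegative $F_k,H_k\in C_c(D_k)$, of norm at most one in $L_{p,\theta}$ and $L_{p',\theta^*}$, with $\int H_kTF_k\,dm\to\infty$. By exhaustion we may take $D_k$ to be Jordan polygons. Place similar copies in disjoint vertical strips, and join each to the lower half-plane by a thin channel. For sufficiently thin channels, the union is simply connected and $\rho$ changes by a factor at most $2$ on the supports of $F_k$ and $H_k$. The Green function only increases. So $T$ is unbounded on the union, a contradiction.

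By Corollary 2.4, the norms are also uniformly bounded on $L_{p,\theta_1}$ for some $\theta_1<\theta$. For $f\in\mathcal S$, take $\Omega=f(\mathbb D)$ and $F=1_{f(B(0,1/2))}$. Then $\|F\|_{L_{p,\theta_1}}\simeq1$ and $TF(f(\xi))\gtrsim1-|\xi|$. Hence
$$\int_{\mathbb D}(1-|\xi|)^{p+\theta_1-2}|f'|^{\theta_1}dA\le N .$$
The circular means of the subharmonic function $|f'|^{\theta_1}$ increase with the radius, so $B(\theta_1)\le p-1+\theta_1$. Thus $\theta>\theta_1\ge-t_p$. ∎

## Appendix A. Solvability without the maximum principle

We prove Theorem 1.4. We choose a large constant $A$ and then small constants $\eta$, $\kappa<1/10$ and $\delta$, in this order. The symbol $o(1)$ refers to $\delta\to0$, uniformly in $\lambda\ge0$ and in the location.

**Step 1: the domain.** To each finite word $\sigma$ in the letters $1,2,3$ we attach two adjacent open squares, $L_\sigma$ on the left and $R_\sigma$ on the right, of side $\kappa^{|\sigma|}$. The six squares $L_{\sigma1},R_{\sigma1},\dots,L_{\sigma3},R_{\sigma3}$ form a row directly beneath $L_\sigma\cup R_\sigma$, centred under their common side.

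We open *windows*, which are open segments centred at midpoints of sides:

- $b_\sigma$ between $L_\sigma$ and $R_\sigma$;
- $a_{\sigma1}$ on the top of $L_{\sigma1}$, and $c_{\sigma3}$ on the top of $R_{\sigma3}$;
- $c_{\sigma i}=a_{\sigma(i+1)}$ between $R_{\sigma i}$ and $L_{\sigma(i+1)}$, for $i=1,2$.

Their lengths are $|a_\sigma|=|c_\sigma|=\delta\kappa^{|\sigma|}$ and $|b_\sigma|=\epsilon\kappa^{|\sigma|}$, where $\epsilon\simeq\delta^2$ is fixed in Step 3. Let $\Omega$ be the union of all squares and windows.

The square $L_\sigma$ has windows $a_\sigma,b_\sigma,a_{\sigma1}$, and $R_\sigma$ has windows $c_\sigma,b_\sigma,c_{\sigma3}$. The *arrows of generation $|\sigma|$* are
$$a_{\sigma1}\to a_\sigma,\qquad a_{\sigma1}\to b_\sigma,\qquad b_\sigma\to c_{\sigma3},\qquad c_\sigma\to c_{\sigma3}.$$
All terms involving $a_\emptyset$ or $c_\emptyset$ are omitted.

**Step 2: interaction of windows.** We use the inner product $\langle u,v\rangle=\int(\nabla u\cdot\nabla v+\lambda uv)\,dx$. If a window $e$ joins $Q$ and $Q'$, put $U_e:=Q\cup e\cup Q'$. Let $V_e$ be the orthogonal complement of $H_0^1(Q)\oplus H^1_0(Q')$ in $H_0^1(U_e)$.

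There are a unit vector $0\le\phi_e\in V_e$ and $n_e>0$ with $\int_e\phi=n_e\langle\phi,\phi_e\rangle$ for $\phi\in H^1_0(U_e)$. Let $n_*$ be the norm of the corresponding functional for $\lambda=0$ and a unit window between two half-planes. By inclusion and scaling, $n_e\le n_*|e|$. Rescaling a compactly supported near-maximizer shows that $n_e/(n_*|e|)\to1$ as $\delta\to0$ and $\lambda|e|^2\to0$.

Let $e\ne e'$ be windows of one square $Q$, with centres $\xi,\xi'$. Green's formula gives
$$\langle\phi,\phi'\rangle=-\int_e\int_{e'}k_\lambda(x,y)\phi(x)\phi'(y),\qquad\phi\in V_e,\ \phi'\in V_{e'} .$$
Here $k_\lambda$ is the double normal derivative of the Green function of $\lambda-\Delta$ in $Q$, and $0<k_\lambda\le k_0$. On the unit square, $k_\lambda$ is jointly continuous near $(\xi,\xi')$ and tends to zero uniformly there as $\lambda\to\infty$.

Put $s(e,e'):=n_*^2|e||e'|k_0(\xi,\xi')$, which is invariant under scaling. The Gram matrix of the spaces $V_e$ has identity diagonal blocks, and its other nonzero blocks are
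$$-s(e,e')\big[\vartheta_{ee'}\,\phi_e\otimes\phi_{e'}+o(1)\big],\qquad \vartheta_{ee'}:=\frac{k_\lambda(\xi,\xi')}{k_0(\xi,\xi')}\,\frac{n_en_{e'}}{n_*^2|e||e'|}\in[0,1].\tag{A.1}$$

For an arrow in a square of side $\ell$, there are $0<\tau_0<\tau_1$, depending on $\eta$ but not on $\kappa$, such that
$$k_\lambda/k_0\ge1-\eta\ \text{ if }\lambda\ell^2\le\tau_0,\qquad k_\lambda/k_0\le\eta\ \text{ if }\lambda\ell^2\ge\tau_1 .$$
To see this, take $\ell=1$. One centre $\xi$ is on the bottom side, and the other centre $\xi'$ is the midpoint of another side. The Poisson kernel with pole $\xi'$ extends by odd reflection to a neighbourhood of the closed bottom side. There it converges in $C^2$ to the harmonic kernel as $\lambda\to0$, and to zero as $\lambda\to\infty$. Moreover, $k_\lambda(\cdot,\xi')$ vanishes at the bottom corners, and $k_0(\xi,\xi')$ is comparable to the distance from $\xi$ to them. This gives the uniformity.

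Choose $\kappa^2\le\tau_0/\tau_1$, and let $j\ge0$ be minimal with $\lambda\kappa^{2j}<\tau_1$. Then $\vartheta\le\eta$ on arrows of generation less than $j$, and $\vartheta\ge1-\eta-o(1)$ on arrows of generation greater than $j$.

**Step 3: the weight.** We seek numbers $\omega(e)>0$ such that
$$s(e,e')\,\omega(e')/\omega(e)=A\quad\text{for each arrow }e'\to e.\tag{A.2}$$
The two arrows through $b_\sigma$ require $\omega(c_{\sigma3})/\omega(a_{\sigma1})=C_1\delta^2\epsilon^2$. The four arrows of a child $\sigma i$ require $\omega(c_{\sigma i})/\omega(a_{\sigma i})$ to be a constant multiple of $\epsilon^2/\delta^2$. Multiplying over the three children gives $\omega(c_{\sigma3})/\omega(a_{\sigma1})=C_2\epsilon^6/\delta^6$.

The constants $C_1,C_2$ depend only on $A$ and $\kappa$, so the two requirements agree for $\epsilon:=(C_1/C_2)^{1/4}\delta^2$. Starting from $\omega(b_\emptyset)=1$, (A.2) then defines $\omega$ generation by generation.

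For windows of a common square, the ratios of $\omega$ take finitely many values. Hence the function equal to $\omega(b_\sigma)$ on $L_\sigma\cup R_\sigma$ is a Harnack function. Let $\Psi$ be a regularization of it.

Multiply the $(e,e')$ block of the Gram matrix by $\omega(e')/\omega(e)$, and call the resulting operator on $\bigoplus V_e$ the *weighted Gram operator*. Reversed arrows give blocks of norm $O(s^2)$. The pairs $\{a_\sigma,b_\sigma\}$ and $\{c_\sigma,b_\sigma\}$ have $s\simeq\delta\epsilon$ and weight ratios $\simeq(\delta/\epsilon)^{\pm1}$, so their blocks have norm $O(\delta^2)$.

By (A.1), the weighted Gram operator is therefore within $NA\eta+o(1)$ of a model operator, with $N$ absolute. The model is the identity on the orthogonal complement of the $\phi_e$. Denoting the coordinate along $\phi_e$ by $e$ itself, its equations are
$$a_\sigma-\alpha_1a_{\sigma1}=*,\qquad b_\sigma-\alpha_2a_{\sigma1}=*,\qquad c_{\sigma3}-\alpha_3b_\sigma-\alpha_4c_\sigma=* .$$
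Here $*$ denotes data. The coefficients $\alpha_i=\alpha_i(\sigma)$ vanish for $|\sigma|<j$, lie in $[0,A]$ for $|\sigma|=j$, and equal $A$ for $|\sigma|>j$.

**Step 4: inverting the model.** The equations with $|\sigma|<j$ are trivial. Fix $|\sigma|=j$ and regard $c_\sigma$ as known. Eliminating the $b$'s gives
$$c_{\sigma3}-\alpha_2\alpha_3a_{\sigma1}=*$$
and, for every proper descendant $\tau$ of $\sigma$,
$$a_{\tau1}-A^{-1}a_\tau=*,\qquad a_\tau+c_\tau-A^{-1}c_{\tau3}=* .$$

Drop the terms containing $A^{-1}$. The system splits into blocks with unknowns $a_{\tau1},a_{\tau2},a_{\tau3},c_{\tau3}$, where $\tau$ is $\sigma$ or a descendant. In each block the three consecutive sums are prescribed, and hence so is $a_{\tau1}+c_{\tau3}$. The fourth equation then determines $a_{\tau1}$ if $\tau\ne\sigma$, and $(1+\alpha_2\alpha_3)a_{\sigma1}$ if $\tau=\sigma$.

Since $\alpha_2\alpha_3\ge0$, the block inverses are bounded by an absolute constant. For large $A$, a Neumann series in $\ell_2$ restores the dropped terms. The remaining equation determines $a_\sigma$. We treat siblings of generation $j$ in the order $3,2,1$, so that $c_\sigma$ is always known.

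Thus the model has an inverse of norm at most $N(A)$. For small $\eta$ and $\delta$, the weighted Gram operator is invertible uniformly in $\lambda$. The same holds for the weight $1/\omega$, which gives the adjoint operator.

**Step 5: conclusion.** The squares and the sets $U_e$ are simply connected, so they satisfy the Hardy inequality with constant $16$ (see [An]). Let $\rho^2f\in Y_2(\Psi^{\pm1})$. By Step 4 we can find
$$u=\sum_Qu_Q+\sum_eu_e,\qquad u_Q\in H_0^1(Q),\quad u_e\in V_e,$$
such that $\langle u,\phi\rangle=-\int f\phi\,dx$ for $\phi$ in any of these spaces. The Hardy inequalities give
$$\|u\|_{Y_2(\Psi^{\pm1})}\le N\|\rho^2f\|_{Y_2(\Psi^{\pm1})}$$
with $N$ independent of $\lambda$. Every test function is a finite sum of such $\phi$, so $u$ solves (1.1). Lemma 3.2 gives Statement 1.1 $(\Omega,2,\Psi)$.

Finally, let $\lambda=0$ and $0\ge f\in C_c^\infty(\Omega)$ with $f\ne0$. Suppose that $u\ge0$. Then $u>0$, so $y_e:=\langle u_e,\phi_e\rangle/\omega(e)$ is a positive square-summable sequence. Testing the equation with $\phi_e$ and using (A.2) gives $y_e\ge(A/2)\,y_{e'}$ for each arrow $e'\to e$, provided $\delta$ is small. This is impossible along $c_3\to c_{33}\to c_{333}\to\cdots$. Hence the maximum principle fails. ∎
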